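\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[body={15.5cm,22cm}]{geometry}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]

\newcommand{\tL}{\widetilde{L}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tJ}{\widetilde{J}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\thh}{\widetilde{h}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\Rbf}{\mathbf{R}}
\newcommand{\Ebf}{\mathbf{E}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\qd}[4]{\begin{vmatrix} #1 & #2 \\[4pt] #3 & #4 \end{vmatrix}}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\[4pt] #3 & #4 \end{pmatrix}}

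\begin{document}
\title{Yang-Baxter maps, quasi-determinants and row reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum Yang-Baxter map of $U_q(gl(n))$ is governed by a zero curvature
relation among triangular L-operators, which Tsuboi solved in terms of
quasi-determinants. We give a short proof of his theorem that uses only the
definition of a quasi-determinant. The quasi-determinants in the solution are
the entries of four matrix products, formed with the two unitriangular
matrices that reduce the rows and the columns of a product of L-operators.
The zero curvature relation then follows by multiplying matrices. The proof
is valid over any associative ring. It also shows that the solution is unique,
and that it exists exactly when the formulas are defined. The inverse map and
the determinant formulas for the classical map follow in the same way.
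\end{abstract}
Keywords: Yang-Baxter map, L-operator, quasi-determinant,
zero curvature relation, quantum group

\section{Introduction}
A Yang-Baxter map \cite{Drinfeld,Veselov} on a set $X$ is a map
$\Rcal:X\times X\to X\times X$ such that
\begin{align}
\Rcal_{12}\circ\Rcal_{13}\circ\Rcal_{23}
=\Rcal_{23}\circ\Rcal_{13}\circ\Rcal_{12}
\end{align}
on $X\times X\times X$, the subscripts marking the factors acted upon.
Many such maps come from factorization problems in groups \cite{WX,LYZ}.
Their quantum counterparts come from conjugation by the universal R-matrix
$\Rbf$ of a quantum group (see, for example, \cite{KR}).

Bazhanov and Sergeev \cite{BS} based a construction of discrete integrable
systems on this conjugation and carried it out for $U_q(sl(2))$. They observed
that the map can be recovered from a zero curvature relation
\begin{align}
\begin{split}
L^{+(1)}L^{+(2)}&=\tL^{+(2)}\tL^{+(1)},\\
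L^{-(1)}L^{+(2)}&=\tL^{+(2)}\tL^{-(1)},\\
L^{-(1)}L^{-(2)}&=\tL^{-(2)}\tL^{-(1)}
\end{split}
\label{ZC}
\end{align}
between triangular matrices $L^{\pm(a)}$ of generators and their images
$\tL^{\pm(a)}=\Rbf L^{\pm(a)}\Rbf^{-1}$, $a=1,2$. Tsuboi \cite{Tsuboi} treated
$U_q(gl(n))$ for all $n$. His main result \cite[Theorem 2.6]{Tsuboi} solves
\eqref{ZC} for $\tL^{\pm(a)}$ in terms of the quasi-determinants of Gelfand
and Retakh \cite{GR,GGRW}.

The proof in \cite{Tsuboi} is the only one we know of. It applies one
non-commutative Gauss decomposition theorem to $J=L^{-(1)}L^{+(2)}$, and a
second one to $J^{-1}$ in order to invert the triangular factors. The
quasi-minors of $J^{-1}$ are converted into those of $J$ by an inversion
formula. The resulting sums are then assembled into single quasi-determinants
by the row and column homological relations and two Laplace expansions.

In this paper we prove the theorem without any of these results. We write
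down unitriangular matrices $T$ and $S$ which clear the entries of $J$ above
and below the diagonal, respectively. If $A$ and $B$ denote the first and
third left hand sides of \eqref{ZC}, the quasi-determinants in the theorem
are, by definition, entries of $TA$, $TJ$, $JS$ and $BS$. The matrix $TJS$ is
both upper and lower triangular, hence diagonal, and all three equations
\eqref{ZC} follow from this.

The formulas proved below are Tsuboi's, and so is the idea of factorizing $J$.
Diagonalizing a matrix by two unitriangular ones is classical
biorthogonalization. In the theory of orthogonal polynomials, the resulting
expression for the inverse matrix is known as the Aitken-Berg-Collar theorem
\cite[section 2]{Simon}; see \cite{AAGMM,Manas} for the biorthogonal case and
its relation to quasi-determinants. Our contribution is the observation that
Tsuboi's four formulas can be read off directly from $T$ and $S$.

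Section 2 deals with non-commutative entries. The main theorem and its proof
are in subsection \ref{sec-main}, and the inverse map is in subsection
\ref{sec-inv}. Section 3 deals with commutative entries.

\section{Quantum Yang-Baxter map for $U_q(gl(n))$}
Throughout this section $K$ is an associative ring with $1$. As in
\cite[Theorem 2.6]{Tsuboi}, no commutation relations are assumed among the
entries of the matrices.

\subsection{L-operators}
\label{sec-L}
By an {\em L-pair} we mean an upper triangular matrix $L^{+}$ and a lower
triangular matrix $L^{-}$, of size $n\times n$ over $K$, with
\begin{align}
L^{+}_{kk}=u_k,\qquad L^{-}_{kk}=u_{k-1}\qquad (1\le k\le n),
\label{pair}
\end{align}
where $u_0=1$ and $u_1,\dots,u_n$ are invertible. Both matrices are then
invertible, and their inverses again form an L-pair.

The L-operators of \cite[subsection 2.5]{Tsuboi} are the main example. In terms
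of the generators $\Ebf_{ij}$ of $U_q(gl(n))$ used there, and of
$\omega_k=\Ebf_{11}+\dots+\Ebf_{kk}$, they are given by
\begin{align}
u_k=q^{2\omega_k},\qquad
L^{+}_{ij}=q^{\omega_i+\omega_j}\Ebf_{ji},\qquad
L^{-}_{ji}=-q^{\omega_{i-1}+\omega_{j-1}}\Ebf_{ij}\qquad (i<j).
\label{Lq}
\end{align}
In this case $K$ is the completed tensor square of the algebra, and
$L^{\pm(a)}$ is the copy of $L^{\pm}$ in the $a$-th factor.

The problem is the following: given L-pairs $L^{\pm(1)}$ and $L^{\pm(2)}$, find
L-pairs $\tL^{\pm(1)}$ and $\tL^{\pm(2)}$ satisfying \eqref{ZC}. We put
\begin{align}
A=L^{+(1)}L^{+(2)},\qquad J=L^{-(1)}L^{+(2)},\qquad B=L^{-(1)}L^{-(2)},
\qquad w_k=u^{(1)}_ku^{(2)}_k .
\end{align}
Thus $J$ is invertible, $A$ is upper triangular with $A_{kk}=w_k$, and $B$ is
lower triangular with $B_{kk}=w_{k-1}$.

\subsection{Quasi-determinants}
Let $a$ be an element of $K$, $r$ a row, $c$ a column and $D$ an invertible
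square matrix. The quasi-determinant at the boxed entry is
\begin{align}
\qd{\boxed{a}}{r}{c}{D}=\qd{D}{c}{r}{\boxed{a}}=a-rD^{-1}c ,
\label{def}
\end{align}
and it equals $a$ if $D$ is empty.\footnote{See
\cite[Proposition 1.2.6]{GGRW}. This is also the form in which the
quasi-determinants of $J$ are written out in the proof of
\cite[Theorem 2.6]{Tsuboi}.}

For submatrices, superscripts list rows and subscripts list columns. The
symbols ${>}k$ and ${<}k$ stand for the lists $k+1,\dots,n$ and $1,\dots,k-1$.
For instance, $J^{i}_{>k}$ is the row $(J_{i,k+1},\dots,J_{in})$.

\subsection{Solution of the zero curvature relation}
\label{sec-main}
The solution involves the elements
\begin{align}
h_k=\qd{\boxed{J_{kk}}}{J^{k}_{>k}}{J^{>k}_{k}}{J^{>k}_{>k}},
\qquad g_1=1,\qquad g_{k+1}=g_kh_k^{-1}w_k\qquad(1\le k\le n).
\label{hg}
\end{align}

\begin{theorem}
\label{main}
The relation \eqref{ZC} has a solution in L-pairs $\tL^{\pm(1)}$,
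$\tL^{\pm(2)}$ if and only if the matrices $J^{>k}_{>k}$, $1\le k<n$, are
invertible. In that case all $h_k$ are invertible, the solution is unique,
and for $1\le i\le j\le n$,
\begin{align}
\tL^{+(1)}_{ij}&=g_ih_i^{-1}
\qd{\boxed{A_{ij}}}{J^{i}_{>i}}{A^{>i}_{j}}{J^{>i}_{>i}},
&
\tL^{-(1)}_{ji}&=g_jh_j^{-1}
\qd{\boxed{J_{ji}}}{J^{j}_{>j}}{J^{>j}_{i}}{J^{>j}_{>j}},
\label{sol1}
\\[6pt]
\tL^{+(2)}_{ij}&=
\qd{\boxed{J_{ij}}}{J^{i}_{>j}}{J^{>j}_{j}}{J^{>j}_{>j}}\,g_j^{-1},
&
\tL^{-(2)}_{ji}&=
\qd{\boxed{B_{ji}}}{B^{j}_{>i}}{J^{>i}_{i}}{J^{>i}_{>i}}\,g_i^{-1}.
\label{sol2}
\end{align}
\end{theorem}

These are the four formulas of \cite[Theorem 2.6]{Tsuboi}, where $g_i$ and
$g_i^{-1}$ appear as the ordered products
$\overrightarrow{\prod}_{k=1}^{i-1}h_k^{-1}w_k$ and
$\overleftarrow{\prod}_{k=1}^{i-1}w_k^{-1}h_k$. The condition on $J$ says only
that the quasi-determinants in them are defined.

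As an illustration, take $n=2$. Then $h_1=J_{11}-J_{12}J_{22}^{-1}J_{21}$,
$h_2=J_{22}$, and
\begin{align*}
\tL^{+(1)}&=\mat{g_2}{h_1^{-1}(A_{12}-J_{12}J_{22}^{-1}w_2)}{0}{g_3},
&
\tL^{-(1)}&=\mat{1}{0}{g_2J_{22}^{-1}J_{21}}{g_2},
\\[6pt]
\tL^{+(2)}&=\mat{h_1}{J_{12}g_2^{-1}}{0}{J_{22}g_2^{-1}},
&
\tL^{-(2)}&=\mat{1}{0}{B_{21}-w_1J_{22}^{-1}J_{21}}{h_1}.
\end{align*}

\begin{proof}[Proof of Theorem \ref{main}]
{\em Reduction of $J$.} Suppose that the $J^{>k}_{>k}$ are invertible. Define an
upper unitriangular matrix $T$ and a lower unitriangular matrix $S$ by
\begin{align}
T^{k}_{>k}=-J^{k}_{>k}(J^{>k}_{>k})^{-1},\qquad
S^{>k}_{k}=-(J^{>k}_{>k})^{-1}J^{>k}_{k}.
\label{TS}
\end{align}
By \eqref{def}, for every $n\times n$ matrix $C$,
\begin{align}
(TC)_{kl}=\qd{\boxed{C_{kl}}}{J^{k}_{>k}}{C^{>k}_{l}}{J^{>k}_{>k}},\qquad
(CS)_{lk}=\qd{\boxed{C_{lk}}}{C^{l}_{>k}}{J^{>k}_{k}}{J^{>k}_{>k}}.
\label{key}
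\end{align}
By \eqref{TS}, we have $(TJ)^{k}_{>k}=J^{k}_{>k}+T^{k}_{>k}J^{>k}_{>k}=0$, and
likewise $(JS)^{>k}_{k}=0$. So $TJ$ is lower triangular and $JS$ is upper
triangular, and by \eqref{key} both have diagonal $h_1,\dots,h_n$. The matrix
$(TJ)S=T(JS)$ is therefore both lower and upper triangular, and equals
$H=\diag(h_1,\dots,h_n)$. Since $T$, $J$ and $S$ are invertible, so are the
$h_k$, and
\begin{align}
J^{-1}=SH^{-1}T .
\label{Jinv}
\end{align}

{\em Existence.} Let $G=\diag(g_1,\dots,g_n)$, $P=SG^{-1}$, $Q=GH^{-1}T$, and
set
\begin{align}
\tL^{+(1)}=QA,\qquad \tL^{-(1)}=QJ,\qquad
\tL^{+(2)}=JP,\qquad \tL^{-(2)}=BP .
\label{matsol}
\end{align}
By \eqref{key}, these matrices have the entries \eqref{sol1} and \eqref{sol2}.
As $PQ=J^{-1}$, the right hand sides of \eqref{ZC} are
\begin{align}
JPQA=A,\qquad JPQJ=J,\qquad BPQJ=B,
\end{align}
so \eqref{ZC} holds. The matrices $TA$ and $JS$ are upper triangular, while
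$TJ$ and $BS$ are lower triangular. Hence the matrices \eqref{matsol} have the
required shapes. Their $k$-th diagonal entries are, in order,
\begin{align}
g_kh_k^{-1}w_k=g_{k+1},\qquad g_k,\qquad
h_kg_k^{-1}=w_kg_{k+1}^{-1},\qquad w_{k-1}g_k^{-1}.
\end{align}
This is \eqref{pair} with $\tu^{(1)}_k=g_{k+1}$ and
$\tu^{(2)}_k=w_kg_{k+1}^{-1}$, which are invertible and equal $1$ for $k=0$.

{\em Necessity and uniqueness.} Let $\hL^{\pm(a)}$ be any solution. From
$J=\hL^{+(2)}\hL^{-(1)}$ and triangularity we get
$J^{>k}_{>k}=(\hL^{+(2)})^{>k}_{>k}(\hL^{-(1)})^{>k}_{>k}$, which is invertible.
So the solution \eqref{matsol} is defined. The matrix
\begin{align}
D=(\tL^{+(2)})^{-1}\hL^{+(2)}=\tL^{-(1)}(\hL^{-(1)})^{-1}
\end{align}
is both upper and lower triangular, say $D=\diag(d_1,\dots,d_n)$. By
\eqref{ZC}, we have $\tL^{\pm(1)}=D\hL^{\pm(1)}$ and
$\hL^{\pm(2)}=\tL^{\pm(2)}D$. On the diagonal, the former equations read
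$\tu^{(1)}_k=d_k\widehat{u}^{(1)}_k$ and
$\tu^{(1)}_{k-1}=d_k\widehat{u}^{(1)}_{k-1}$. Hence $d_1=1$ and $d_{k+1}=d_k$
for $k<n$, so $D=1$.
\end{proof}

Now let $L^{\pm(a)}$ be the L-operators \eqref{Lq}, and let $\Rbf\in K$ be the
twisted universal R-matrix of \cite[subsection 2.5]{Tsuboi}. The matrices
$\Rbf L^{\pm(a)}\Rbf^{-1}$ form L-pairs, because conjugation is an automorphism
of $K$. They satisfy \eqref{ZC}, which for them is the Yang-Baxter equation
with one factor evaluated in the vector representation. By Theorem \ref{main},
all the inverses in \eqref{sol1} and \eqref{sol2} exist in $K$, and these
formulas are the quantum Yang-Baxter map. Since $u_n$ is central,
$\tu^{(a)}_n=u^{(a)}_n$. Thus the map preserves the condition $u^{(a)}_n=1$
that is imposed for $U_q(sl(n))$.

\subsection{Inverse map}
\label{sec-inv}
We now regard $\tL^{\pm(a)}$ as given, and recover
\cite[Theorem 2.7]{Tsuboi}. Let $\tA$, $\tJ$, $\tB$ be the three right hand
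sides of \eqref{ZC}, let $\tw_k=\tu^{(2)}_k\tu^{(1)}_k$, and put
\begin{align}
\thh_k=\qd{\tJ^{<k}_{<k}}{\tJ^{<k}_{k}}{\tJ^{k}_{<k}}{\boxed{\tJ_{kk}}},
\qquad \tg_1=1,\qquad \tg_{k+1}=\tg_k\thh_k\tw_k^{-1}\qquad(1\le k\le n).
\end{align}

\begin{theorem}
\label{inverse}
The relation \eqref{ZC} has a solution in L-pairs $L^{\pm(1)}$, $L^{\pm(2)}$ if
and only if the matrices $\tJ^{<k}_{<k}$, $1<k\le n$, are invertible. In that
case all $\thh_k$ are invertible, the solution is unique, and for
$1\le i\le j\le n$,
\begin{align}
L^{+(1)}_{ij}&=
\qd{\tJ^{<j}_{<j}}{\tJ^{<j}_{j}}{\tA^{i}_{<j}}{\boxed{\tA_{ij}}}
\,\thh_j^{-1}\tg_j^{-1},
&
L^{-(1)}_{ji}&=
\qd{\tJ^{<i}_{<i}}{\tJ^{<i}_{i}}{\tJ^{j}_{<i}}{\boxed{\tJ_{ji}}}
\,\thh_i^{-1}\tg_i^{-1},
\label{inv1}
\\[6pt]
L^{+(2)}_{ij}&=\tg_i
\qd{\tJ^{<i}_{<i}}{\tJ^{<i}_{j}}{\tJ^{i}_{<i}}{\boxed{\tJ_{ij}}},
&
L^{-(2)}_{ji}&=\tg_j
\qd{\tJ^{<j}_{<j}}{\tB^{<j}_{i}}{\tJ^{j}_{<j}}{\boxed{\tB_{ji}}}.
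\label{inv2}
\end{align}
\end{theorem}

\begin{proof}
Suppose that the $\tJ^{<k}_{<k}$ are invertible. Define $\tT$ and $\tS$ by
\eqref{TS}, with $\tJ$ in place of $J$ and ${<}k$ in place of ${>}k$. Now $\tT$
is lower and $\tS$ is upper unitriangular. As before, $\tT\tJ$ is upper
triangular, $\tJ\tS$ is lower triangular, and
$\tT\tJ\tS=\tH=\diag(\thh_1,\dots,\thh_n)$ is invertible. With
$\tG=\diag(\tg_1,\dots,\tg_n)$, $\tP=\tS\tH^{-1}\tG^{-1}$ and $\tQ=\tG\tT$, we
have $\tP\tQ=\tJ^{-1}$. Hence
\begin{align}
L^{+(1)}=\tA\tP,\qquad L^{-(1)}=\tJ\tP,\qquad
L^{+(2)}=\tQ\tJ,\qquad L^{-(2)}=\tQ\tB
\end{align}
satisfy \eqref{ZC}. They have the required triangular shapes, and by
\eqref{def} their entries are \eqref{inv1} and \eqref{inv2}. Their $k$-th
diagonal entries are $\tg_{k+1}^{-1}$, $\tg_k^{-1}$, $\tg_{k+1}\tw_k$ and
$\tg_k\tw_{k-1}$, so they form L-pairs.

Conversely, for any solution,
$\tJ^{<k}_{<k}=(L^{-(1)})^{<k}_{<k}(L^{+(2)})^{<k}_{<k}$ is invertible.
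Inverting both sides of \eqref{ZC} gives the same system, with
$(\tL^{\pm(a)})^{-1}$ as the data and $(L^{\pm(a)})^{-1}$ as the unknowns.
Uniqueness therefore follows from Theorem \ref{main}.
\end{proof}

By uniqueness, the maps in Theorems \ref{main} and \ref{inverse} are inverse to
each other.

\section{Classical Yang-Baxter map}
In the quasi-classical limit the relation \eqref{ZC} keeps its form and the
entries commute \cite[section 3]{Tsuboi}. So let $K$ be commutative, and
assume the condition of Theorem \ref{main}. Put
\begin{align}
\Delta_k=\det J^{k,\dots,n}_{k,\dots,n},\qquad
c_k=u^{(1)}_n(w_k\cdots w_n)^{-1},
\end{align}
with $\Delta_{n+1}=1$ and $c_{n+1}=u^{(1)}_n$. The quasi-determinant
\eqref{def} is now the determinant of the whole matrix divided by $\det D$.
Hence $h_k=\Delta_k/\Delta_{k+1}$. Moreover
$\Delta_1=\det L^{-(1)}\det L^{+(2)}=c_1^{-1}$, so \eqref{hg} gives
$g_k=c_k\Delta_k$. Substituting into Theorem \ref{main}, we obtain the formulas
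of \cite[Theorem 3.1]{Tsuboi}: for $1\le i\le j\le n$,
\begin{align*}
\tL^{+(1)}_{ij}&=c_i\det\mat{A_{ij}}{J^{i}_{>i}}{A^{>i}_{j}}{J^{>i}_{>i}},
&
\tL^{-(1)}_{ji}&=c_j\det J^{j,\dots,n}_{i,j+1,\dots,n},
\\[6pt]
\tL^{+(2)}_{ij}&=
\frac{\det J^{i,j+1,\dots,n}_{j,\dots,n}}{c_j\Delta_j\Delta_{j+1}},
&
\tL^{-(2)}_{ji}&=\frac{1}{c_i\Delta_i\Delta_{i+1}}
\det\mat{B_{ji}}{B^{j}_{>i}}{J^{>i}_{i}}{J^{>i}_{>i}}.
\end{align*}
In particular $\tu^{(1)}_n=g_{n+1}=u^{(1)}_n$ and
$\tu^{(2)}_n=w_ng_{n+1}^{-1}=u^{(2)}_n$.

\section{Concluding remarks}
We have derived Tsuboi's formulas from the factorization \eqref{Jinv} and the
definition of a quasi-determinant. The matrices $T$ and $S$ also occur in
\cite{Tsuboi}, as the inverses $\mathbb{E}^{-1}$ and $\mathbb{F}^{-1}$ of the
Gauss factors of $J$. There their entries are obtained as ratios of
quasi-determinants, and further identities are needed to multiply them by $A$
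and $B$. When one starts from \eqref{TS}, these products are given at once by
\eqref{key}.

Those ratios contain inverses of off-diagonal quasi-determinants of $J$. Such
inverses exist for generic entries, but not, for example, when $J=1$. The
proof given here requires only the inverses that occur in the final formulas
and those of the triangular L-operators. For this reason it covers every case
in which \eqref{ZC} has a solution in L-pairs.

\end{document}
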